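# Exact which-way information for a particle with an internal degree of freedom, and the cost of certifying it

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a particle with spin crosses a noisy interferometer, the which-way information left in the environment is bounded by the generalized visibility of Banaszek, Horodecki, Karpiński and Radzewicz. We replace this bound with an equality in terms of filtered interference fringes, and we find the best possible inequality that uses the same input data as theirs. We then show that, for any number of paths, bounds arbitrarily close to the exact value can be certified without entangling the particle with a reference system. The worst-case number of particles is determined up to a universal constant. Accuracy $\epsilon$ takes of order $\epsilon^{-2}$ particles for pure spin preparations and $r\epsilon^{-4}$ for preparations of rank $r\ge2$. An entangled reference restores the $\epsilon^{-2}$ law. The separation appears already for photon polarization.

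---

Interference fringes limit what can be known about the path of a particle [1]. For two paths, the distinguishability $D$ and the visibility $V$ obey $D^2+V^2\le1$ [2,3]. Banaszek *et al.* [4] extended this relation to a particle whose spin takes part in the interaction with the environment. They proved

$$D^2+V_G^2\le1, \tag{1}$$

where the generalized visibility $V_G$ depends on the spin preparation and on the map that propagates coherences between the arms. They also showed that mixing the spin can erase which-way information, and that $V_G$ can be estimated from spin-filtered fringes.

Relation (1) was later recast as an entropic uncertainty relation [5] and studied for entangled detectors [6]. Multipath inequalities have been derived [7,8], as has an equality for a mixed marker that evolves unitarily [9]. Exact expressions for the environment's information are known too, in the form of fidelities between states of the particle and a purifying reference [10,11]. These are the closest earlier results, and we build on them. They do not say whether filtered fringes attain the exact value, or how many particles are needed when the spin is mixed by classical noise and no reference is available.

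Here we answer both questions. We also show that Eq. (1) is not the strongest bound implied by its own input data, and give the one that is.

## Results

**The equality.** The particle has a path $Q$, with basis $|0\rangle,\dots,|N-1\rangle$, and a $d$-dimensional spin $S$. It takes path $j$ with probability $w_j$, carrying the spin state $\varrho_j$. The largest rank of the $\varrho_j$ is called the rank $r$ of the preparation. The interaction is an isometry $\sum_j|j\rangle\langle j|\otimes A_j$, with $A_j:S\to SE$. It defines environment states $\sigma_j=\mathrm{Tr}_S(A_j\varrho_jA_j^\dagger)$ and a path-preserving channel $\Lambda$ with blocks $\Lambda_{jk}(\cdot)=\mathrm{Tr}_E(A_j\cdot A_k^\dagger)$.

The environment guesses the path with probability

$$P=\max_{\{M_j\}}\sum_jw_j\mathrm{Tr}(M_j\sigma_j),$$

where the maximum is over measurements. For two paths, $D=2P-1=\|w_0\sigma_0-w_1\sigma_1\|_1$. Here $E$ is the entire environment. For an observer who holds only part of it, our equalities become upper bounds.

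Let $R$ be an $r$-dimensional reference, and choose maps $L_j:\mathbb C^r\to S$ with $L_jL_j^\dagger=w_j\varrho_j$. Define

$$|\Psi\rangle=\sum_{j,a}|j\rangle_Q|a\rangle_R\,L_j|a\rangle,\qquad \omega=(\mathrm{id}_R\otimes\Lambda)(|\Psi\rangle\langle\Psi|). \tag{2}$$

We write $\omega_{jk}=\langle j|\omega|k\rangle$ for the path blocks, $\Pi_j=|j\rangle\langle j|\otimes 1$, and $\langle Y\rangle=\mathrm{Tr}(\omega Y)$. For pure preparations $R$ is absent. For mixed ones we will remove it below.

Let $N=2$, and choose orthonormal bases $\{\chi_0^\nu\}$ and $\{\chi_1^\nu\}$ of $RS$. Interfere the component $\chi_0^\nu$ of one arm with the component $\chi_1^\nu$ of the other on a balanced beam splitter. The fringes are $\frac12[p^\nu\pm\mathrm{Re}(V^\nu e^{i\phi})]$, where

$$p^\nu=\langle\chi_0^\nu|\omega_{00}|\chi_0^\nu\rangle+\langle\chi_1^\nu|\omega_{11}|\chi_1^\nu\rangle,\qquad V^\nu=2\langle\chi_0^\nu|\omega_{01}|\chi_1^\nu\rangle .$$

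For a pure preparation this is the apparatus in Fig. 1 of Ref. [4]. In this notation $V_G=2\|\omega_{01}\|_1=\max\sum_\nu|V^\nu|$, with the maximum taken over the two bases.

Our first result is that for every channel, every preparation and all path probabilities,

$$\boxed{\,D=\min_{\{\chi_0^\nu\},\{\chi_1^\nu\}}\ \sum_\nu\sqrt{(p^\nu)^2-|V^\nu|^2}\,.} \tag{3}$$

Every choice of filters thus bounds $D$, and some choice gives it exactly. Proofs of this and the following results are in Methods.

To compare with Eq. (1), write the contrast of each fringe as $|V^\nu|/p^\nu=\sin\theta_\nu$, with $0\le\theta_\nu\le\pi/2$. In the bases that attain $V_G$ we have $V_G=\sum_\nu p^\nu\sin\theta_\nu$ and $D\le\sum_\nu p^\nu\cos\theta_\nu$. Squaring and adding gives

$$D^2+V_G^2+2\sum_{\nu,\nu'}p^\nu p^{\nu'}\sin^2\frac{\theta_\nu-\theta_{\nu'}}2\le1 . \tag{4}$$

Inequality (1) is therefore strict whenever these fringes have unequal contrasts.

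For any number of paths, call a Hermitian operator $K$ an *interference observable* if its diagonal path blocks vanish. Then

$$P=\inf_{K}\ \big\langle(1+K)^{-1}\big\rangle , \tag{5}$$

where $K$ runs over interference observables on $QRS$ with $1+K>0$. This is a dual form of the fidelity expression of Ref. [11], in the spirit of Alberti's formula [12]. Its advantage is that each $K$ gives a bound linear in the channel.

**The optimal inequality.** Equation (3) uses the probabilities $p^\nu$, which are measured along with the fringes but do not enter $V_G$. Suppose instead that, as in Eq. (1), we know only the preparation and the maps $\Lambda_{jk}$ with $j\ne k$. Using a $d$-dimensional reference, put

$$J=\sum_{j,k,a,b}|j\rangle\langle k|\otimes|a\rangle\langle b|\otimes\Lambda_{jk}(|a\rangle\langle b|),\qquad C_k=|k\rangle\langle k|\otimes w_k\varrho_k^T\otimes1 .$$

The largest guessing probability compatible with these data is

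$$P_{\max}=\inf\Big\{\mathrm{Tr}(WJ)+\sum_j\mathrm{Tr}X_j\ :\ W+\sum_j|j\rangle\langle j|\otimes X_j\otimes1\ge C_k\ \text{ for all }k\Big\}. \tag{6}$$

Here the $X_j$ are Hermitian and $W$ is an interference observable, so only known blocks of $J$ appear. The derivation uses the semidefinite programming method of randomness certification [13].

For two paths, set $V_*=2\sqrt{P_{\max}(1-P_{\max})}$. Then

$$D^2+V_*^2\le1,\qquad V_*\ge V_G . \tag{7}$$

For every preparation and every physical $\Lambda_{01}$, some channel attains equality in the first relation. No stronger bound on $D$ follows from these data.

**Examples.** Take $d\ge2$ and $\Lambda_{01}(\sigma)=c\,\sigma^T$ with $0<c\le1/d$. The case $c=1/d$ is the main example of Ref. [4]. Let two equiprobable paths both carry the first spin basis state, so that $V_G=c$. The optimal bound is

$$D\le1-t_c+\sqrt{t_c^2-c^2},\qquad t_c=1-\frac{(d-1)c^2}{1-(d-1)c}. \tag{8}$$

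It lies strictly below $\sqrt{1-V_G^2}$ throughout the family. At $c=1/d$ it reads $D\le1-1/d$, so $V_*/V_G=\sqrt{2d-1}$ grows without limit.

Equation (3) also sharpens conclusions drawn from existing data. For the preparation $hh$, Table I(b) of Ref. [4] lists $(p^\nu,V^\nu)=(0.489,0.476)$ and $(0.512,0.104)$ for two complementary filters. That work inferred $D\le0.815$. The same four numbers give

$$D\le0.112+0.501\approx0.61,$$

compared with the value $1/2$ for the ideal channel. The bound stays below $0.65$ if each entry is shifted unfavourably by the quoted uncertainty $0.003$.

**Estimating which-way information.** When the spin is mixed by classical noise, $R$ is not available in the laboratory. We now show how to measure any observable $Y$ of $QRS$ without it.

Let $g=(g_0,\dots,g_{N-1})$ consist of independent standard complex Gaussian vectors in $\mathbb C^r$, and let $\mathbb E$ be the Gaussian average. Define

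$$\Gamma_g=\sum_j|j\rangle\langle j|\otimes\langle g_j|_R\otimes1_S,\qquad |\psi_g\rangle=\Gamma_g|\Psi\rangle,\qquad O_g=\Gamma_gY\Gamma_g^\dagger-\mathbb E[\Gamma_gY\Gamma_g^\dagger].$$

Since $\mathbb E\|\psi_g\|^2=1$, we may draw $g$ from the Gaussian distribution reweighted by $\|\psi_g\|^2$. Send a particle in the state $\psi_g/\|\psi_g\|$ and measure $O_g$ at the output. Both steps involve only path and spin. Averaged over $g$, the input has exactly the path probabilities $w_j$ and the spin states $\varrho_j$.

For every path-preserving channel, the outcome $o$ has moments

$$\overline{o}=\langle Y\rangle,\qquad \overline{o^2}\le(2r+1)\|Y\|^2 , \tag{9}$$

where $\|\cdot\|$ is the operator norm. The second bound involves neither $N$ nor $d$. Taking $Y=(1+K)^{-1}$ gives directly measurable upper bounds that come arbitrarily close to $P$.

**The number of particles.** Fix a preparation and a model channel $\Lambda_\star$ with guessing probability $P_\star$. A *test* sends $n$ particles through an unknown memoryless path-preserving channel. It must

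- accept $\Lambda_\star$ with probability at least $1-\delta$, and
- reject every channel with $P\ge P_\star+\epsilon$ with probability at least $1-\delta$.

The model guides the choice of settings, but the rejection guarantee does not assume that it is correct.

We call a test *unassisted* if each particle is sent in a state of $QS$ selected by classical data. These data may include earlier outcomes, and the outputs may be stored and measured jointly. An *assisted* test may also entangle its inputs with a reference.

Consider the smallest sufficient $n$ in the worst case over $N$, $d$, model channels and preparations of rank at most $r$. Our central result is that, for $0<\epsilon\le1/16$ and $0<\delta\le1/8$,

$$\boxed{\ n_{\rm unassisted}=\begin{cases}\Theta\big(\epsilon^{-2}\ln\frac1\delta\big),&r=1,\\[3pt] \Theta\big(r\,\epsilon^{-4}\ln\frac1\delta\big),&r\ge2,\end{cases}\qquad n_{\rm assisted}=\Theta\big(\epsilon^{-2}\ln\tfrac1\delta\big).\ } \tag{10}$$

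The implied constants are universal. The upper bounds need only nonadaptive measurements on one particle at a time. The lower bounds hold already for two equiprobable paths and a model with $D=0$.

The hard instance is explicit. Let $d=2m$, and regard both $R$ and $S$ as $\mathbb C^2\otimes\mathbb C^m$. Let $\mathbb S$ swap $R$ with $S$, let $\mathbb S_1$ swap only their qubit factors, and put $\pi_\pm=(1\pm\mathbb S_1)/2$. For $0\le s\le1$, define the channel $\Lambda^s$ by

$$J=\frac1d\begin{pmatrix}1&T_s\mathbb S\\ \mathbb ST_s^\dagger&1\end{pmatrix},\qquad T_s=\pi_++is\,\pi_- . \tag{11}$$

With equiprobable paths and maximally mixed spin, $D=\frac14\sqrt{1-s^2}$. At $s=1$ which-way information is thus completely erased. Certifying this with an unassisted test requires

$$n\ge2^{-16}\,d\,\epsilon^{-4}\ln\frac1{4\delta}. \tag{12}$$

## Discussion

The two exponents in Eq. (10) have a simple interpretation. A leak of size $\epsilon$ may change the channel by only $\epsilon^2$. At a dark output port, such a change shows up after about $\epsilon^{-2}$ particles, and an entangled reference makes a suitable port available. In the family (11), the dark ports accessible without a reference are insensitive to the leak. The change must then be detected against the shot noise of bright ports, which takes $\epsilon^{-4}$ particles. Classical noise in the spin hides the path as well as entanglement does, but it can make the secrecy quadratically more expensive to verify.

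To our knowledge, the filter formula (3), the optimal bounds (7) and (8), and the law (10) have not appeared before. Replacing a reference by random inputs is familiar from shadow tomography [14,15]. What Eq. (9) adds is a variance bound linear in the spin rank and independent of the number of paths. Work on channel certification [16,17] asks whether a channel is close to a target, and obtains complexities that grow with the dimension. Testing only the information held by the environment needs no such growth when a reference is available.

In cryptographic language, the spin acts as the shield of a private state [18], and Eq. (10) gives the statistical price of verifying privacy in a prepare-and-measure experiment. We have assumed trusted preparations and measurements and a memoryless channel. Equation (10) is a worst-case law, and particular channels can be cheaper to certify. We have not determined the cost of estimating $P$ when no model is available.

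## Methods

We use the fidelity $F(\rho,\tau)=\|\sqrt\rho\sqrt\tau\|_1$. It is the largest overlap of purifications [19]. It is also the minimum of $\sum_k\sqrt{q_kq'_k}$ over rank-one measurements, where $q$ and $q'$ are the outcome distributions for the two states [20]. It is jointly concave, multiplicative on tensor products, and cannot decrease under channels.

**Two paths.** Let $|\Omega\rangle$ be the pure state of $QRSE$ after the interaction, and let $Z=\Pi_0-\Pi_1$. Then $\mathrm{Tr}_{QRS}(Z|\Omega\rangle\langle\Omega|)=w_0\sigma_0-w_1\sigma_1$. As in Ref. [10], maximizing over unitaries on $E$ gives

$$D=\max_U|\langle\Omega|Z\otimes U|\Omega\rangle|=F(\omega,Z\omega Z). \tag{13}$$

Given filter bases, adjust their phases so that $V^\nu\ge0$, and measure in the basis

$$\big(|0\rangle|\chi_0^\nu\rangle\pm|1\rangle|\chi_1^\nu\rangle\big)/\sqrt2 . \tag{14}$$

The outcome probabilities are $\frac12(p^\nu\pm V^\nu)$ for $\omega$ and $\frac12(p^\nu\mp V^\nu)$ for $Z\omega Z$. Hence $F(\omega,Z\omega Z)$ is at most the sum in Eq. (3).

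For the converse, first let $\omega$ be invertible. The equation $G\omega G=Z\omega Z$ has the unique positive solution

$$G=\omega^{-1/2}\big(\omega^{1/2}Z\omega Z\,\omega^{1/2}\big)^{1/2}\omega^{-1/2}.$$

In any eigenbasis of $G$, with eigenvalues $\lambda_k$, the two outcome distributions satisfy $q'_k=\lambda_k^2q_k$. Therefore $\sum_k\sqrt{q_kq'_k}=\mathrm{Tr}(G\omega)=F(\omega,Z\omega Z)$.

The positive operator $ZG^{-1}Z$ solves the same equation, so it equals $G$. Thus $\ln G$ anticommutes with $Z$, and

$$\ln G=|0\rangle\langle1|\otimes H+|1\rangle\langle0|\otimes H^\dagger$$

for some operator $H$. Take a full singular value decomposition $H=\sum_\nu h_\nu|\chi_0^\nu\rangle\langle\chi_1^\nu|$. The vectors (14) then form an eigenbasis of $G$, so

$$F(\omega,Z\omega Z)=\sum_\nu\sqrt{(p^\nu)^2-(\mathrm{Re}\,V^\nu)^2}\ \ge\ \sum_\nu\sqrt{(p^\nu)^2-|V^\nu|^2}.$$

The fidelity therefore equals the minimum in Eq. (3) for every invertible density operator. Both quantities are continuous in $\omega$, because the set of bases is compact. The identity extends to all $\omega$, and Eq. (13) completes the proof.

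**Many paths and incomplete data.** Measurements on a purifying system induce exactly the decompositions of the purified operator into positive parts [21]. Consequently

$$P=\max\Big\{\sum_k\mathrm{Tr}(\Pi_k\omega^{(k)}):\omega^{(k)}\ge0,\ \sum_k\omega^{(k)}=\omega\Big\}=\inf\{\langle Y\rangle:Y\ge\Pi_k\text{ for all }k\}.$$

The second equality is semidefinite duality. There is no gap, since $Y=2$ is strictly feasible.

Any feasible $Y$ satisfies $NY\ge1$ and is invertible. For $Y>0$, the condition $Y\ge\Pi_k$ is equivalent to $\|Y^{-1/2}\Pi_k\|\le1$, that is, to $\Pi_kY^{-1}\Pi_k\le\Pi_k$. Raising every diagonal block of $Y^{-1}$ to the identity preserves feasibility and can only decrease $Y$. We may therefore take $Y^{-1}=1+K$, which proves Eq. (5).

Next, $J$ is purified by $\sum_{j,a}|j\rangle|a\rangle A_j|a\rangle$. Conversely, any $J\ge0$ with $\mathrm{Tr}_SJ_{jj}=1$ for all $j$ defines a path-preserving channel, as one sees by reading off the $A_j$ from a purification. The same argument as above gives $P=\max\sum_k\mathrm{Tr}(C_kJ^{(k)})$ over decompositions $J=\sum_kJ^{(k)}$ into positive parts.

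Thus $P_{\max}$ is the maximum of this sum over $J^{(k)}\ge0$ subject to two constraints. The off-diagonal blocks of $\sum_kJ^{(k)}$ are prescribed, and its diagonal blocks have partial trace $1$ over $S$. With multipliers $W$ and $X_j$, the dual program is Eq. (6). It is strictly feasible for large $X_j$, so there is no gap and the maximum is attained. This proves the first relation in Eq. (7) and its tightness. Applying Eq. (4) to a maximizing channel gives $V_*\ge V_G$.

**The transposition family.** Label the spin basis by $1,\dots,d$. For a channel with $\Lambda_{01}(\sigma)=c\sigma^T$, put $x_{ab}=\langle ab|J_{00}|ab\rangle$ and $y_{ab}=\langle ba|J_{11}|ba\rangle$. These nonnegative numbers satisfy

$$x_{ab}y_{ab}\ge c^2,\qquad\sum_bx_{ab}=1,\qquad\sum_ay_{ab}=1. \tag{15}$$

If $J_{00}$ and $J_{11}$ are diagonal, these conditions also suffice for a channel, since $J$ is then a direct sum of $2\times2$ blocks. Let $t=(x_{11}+y_{11})/2$. Filtering both arms in the spin basis and using Eq. (3) gives

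$$D\le h(t)=1-t+\sqrt{t^2-c^2}.$$

The function $h$ is strictly increasing on $[c,1]$, and $h(1)=\sqrt{1-c^2}$.

The set (15) is convex. Both this set and $t$ are invariant under the exchange $x\leftrightarrow y^T$, and under independent permutations of rows $2,\dots,d$ and columns $2,\dots,d$. After averaging over these symmetries we have, for $a,b\ge2$,

$$x_{ab}=y_{ab}\ge c,\qquad x_{1b}=\frac{1-t}{d-1},\qquad y_{1b}\le1-(d-1)c .$$

The condition $x_{1b}y_{1b}\ge c^2$ now gives $t\le t_c<1$, which proves Eq. (8).

For equality, take $J_{00}$ and $J_{11}$ diagonal with $y=x^T$ and, for $a,b\ge2$,

$$x_{11}=t_c,\qquad x_{1b}=\frac{1-t_c}{d-1},\qquad x_{a1}=1-(d-1)c,\qquad x_{ab}=c.$$

Since $c\le1/d$ implies $t_c\ge c$, the conditions (15) hold. The state $\omega$ is the direct sum of $\frac12\begin{pmatrix}t_c&c\\c&t_c\end{pmatrix}$ and a path-diagonal part of weight $1-t_c$. Equation (13) gives $D=h(t_c)$.

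**Removing the reference.** The operator $\Gamma=\Gamma_g$ commutes with the interaction, so $\Lambda(|\psi_g\rangle\langle\psi_g|)=\Gamma\omega\Gamma^\dagger$. The reweighting of $g$ cancels the normalization of the input. Hence $\overline{o^k}=\langle\mathbb E[\Gamma^\dagger O_g^k\Gamma]\rangle$.

We evaluate these averages by Wick's theorem, pairing each $\Gamma$ with a $\Gamma^\dagger$. The subtraction in $O_g$ removes all pairings internal to a single $O_g$. As $\mathbb E[\Gamma^\dagger\Gamma]=1$, the one remaining pairing for $k=1$ gives $\mathbb E[\Gamma^\dagger O_g\Gamma]=Y$.

For $k=2$, number the factors as $\Gamma_1^\dagger\Gamma_2Y\Gamma_3^\dagger\Gamma_4Y\Gamma_5^\dagger\Gamma_6$. The allowed pairings are $(12)(34)(56)$, $(16)(25)(34)$ and $(14)(25)(36)$. With $Y_j^{ab}=\langle j,a|Y|j,b\rangle$, an operator on $S$, they give respectively

$$Y^2,\qquad\sum_j|j\rangle\langle j|\otimes1_R\otimes\mathrm{Tr}_R(Y^2)_{jj},\qquad\sum_{j,a,b,c}|j\rangle\langle j|\otimes|a\rangle\langle c|\otimes Y_j^{bc}Y_j^{ab}.$$

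The first two have norms at most $\|Y\|^2$ and $r\|Y\|^2$. The third is block diagonal. Its $j$th block, evaluated on a unit vector $\sum_a|a\rangle|\xi_a\rangle$, is bounded by the Cauchy–Schwarz inequality:

$$\Big|\sum_{a,b,c}\langle Y_j^{cb}\xi_a|Y_j^{ab}\xi_c\rangle\Big|\le\sum_{a,b,c}\|Y_j^{cb}\xi_a\|^2=\sum_{a,b}\big\|Y_{jj}|b\rangle|\xi_a\rangle\big\|^2\le r\|Y\|^2 .$$

Adding the three bounds proves Eq. (9).

**Upper bounds on the number of particles.** We may assume $P_\star+\epsilon\le1$, since otherwise there is nothing to reject. Put $\eta=\epsilon/3$. Interference observables are traceless, so those with $1+K\ge\eta$ form a compact set. Let $K$ minimize $\langle(1+K)^{-1}\rangle_\star$ on this set, where the star denotes the model, and put $Y=(1+K)^{-1}$.

For any $K'$ allowed in Eq. (5), the operator $(1-\eta)K'$ lies in the set, and $1+(1-\eta)K'\ge(1-\eta)(1+K')$. Hence $\langle Y\rangle_\star\le P_\star/(1-\eta)$.

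The set also contains $tK$ for $0\le t\le1$. The derivative of $\langle(1+tK)^{-1}\rangle_\star$ at $t=1$ is therefore nonpositive. It equals $-\langle YKY\rangle_\star=\langle Y^2-Y\rangle_\star$. Altogether,

$$0<Y\le3/\epsilon,\qquad\langle Y^2\rangle_\star\le\langle Y\rangle_\star\le P_\star+\epsilon/2 . \tag{16}$$

By Eq. (5), every channel that must be rejected has $\langle Y\rangle\ge P_\star+\epsilon$.

Both tests average a statistic over a batch of particles and vote to accept if the average is below $P_\star+3\epsilon/4$. If each vote errs with probability at most $1/4$, Hoeffding's inequality shows that the majority of $\lceil8\ln(1/\delta)\rceil$ votes errs with probability at most $\delta$.

The unassisted test uses the outcome $o$. Its variance is at most $9(2r+1)/\epsilon^2$ by Eqs. (9) and (16), and its mean lies at least $\epsilon/4$ on the correct side of the threshold. By Chebyshev's inequality, batches of $\lceil576(2r+1)/\epsilon^4\rceil$ particles suffice.

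The assisted test measures $Y+\epsilon Y^2/8$ on $\omega$. Since $Y\le3/\epsilon$, the variance is at most $2v$, where $v=\langle Y^2\rangle$. For the model, $v\le1$ and the mean is at least $\epsilon/8$ below the threshold. For a channel that must be rejected, the mean is at least $\epsilon(2+v)/8$ above it. In both cases the variance divided by the squared margin is at most $128/\epsilon^2$, so batches of $\lceil512/\epsilon^2\rceil$ particles suffice. For $r=1$ this test is unassisted.

**The lower bound with a reference.** Take two equiprobable paths, a pure spin preparation, and the identity channel as the model. Let the alternative apply $Z$ with probability $q\le1/2$, where $q(1-q)=\epsilon^2$. Equation (13) gives $D=2\epsilon$, so it must be rejected. With probability $(1-q)^n$ it never applies $Z$, and hence $(1-q)^n(1-\delta)\le\delta$ for any test. As $q\le2\epsilon^2$, this gives

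$$n\ge\frac1{4\epsilon^2}\ln\frac{1-\delta}\delta.$$

**The lower bound without a reference.** The family (11) was suggested by universal entanglers, which are unitaries that send no product vector to a product vector [22]. We need a quantitative variant of that property. We claim that all product vectors $x,y$ of $R\otimes S$, normalized or not, satisfy

$$|\langle x|\pi_-|y\rangle|^2\le\|x\|\,\|y\|\,\|x+T_1y\|^2 . \tag{17}$$

Let $y=a\otimes b$ with $a$ and $b$ unit vectors. Put $A=|a\rangle\langle a|$, let $\alpha$ be the marginal of $a$ on $\mathbb C^m$, and let $\beta$ be the marginal of $b$ on $\mathbb C^2$. Define

$$f=\langle a|\beta\otimes1|a\rangle=\langle y|\mathbb S_1|y\rangle=1-2\|\pi_-y\|^2.$$

Since $T_1=e^{i\pi/4}(1-i\mathbb S_1)/\sqrt2$, the marginal of $T_1y$ on $R$ is

$$\rho=\tfrac12\big(A+\beta\otimes\alpha+i[A,\beta\otimes1]\big).$$

The commutator is Hilbert–Schmidt orthogonal to the other two terms. Using $\alpha\le1$ and $\beta^2\le\beta$, we find

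$$4\,\mathrm{Tr}\rho^2=1+\mathrm{Tr}(\beta\otimes\alpha)^2+2\langle a|\beta\otimes\alpha|a\rangle+2\langle a|\beta^2\otimes1|a\rangle-2f^2\le2+4f-2f^2 .$$

Thus $\mathrm{Tr}\rho^2\le1-2\|\pi_-y\|^4$, and so $\|\rho\|\le1-\|\pi_-y\|^4$. The squared distance from $T_1y$ to the set of all product vectors is $1-\|\rho\|$. Restoring the normalization, we obtain

$$\|\pi_-y\|^2\le\|y\|\,\|x+T_1y\|.$$

The same calculation for $T_1^\dagger$ gives $\|\pi_-x\|^2\le\|x\|\,\|T_1^\dagger x+y\|=\|x\|\,\|x+T_1y\|$. Multiplying these two bounds and using Cauchy–Schwarz proves Eq. (17).

For equiprobable paths and maximally mixed spin, $\omega=J/2d$, which commutes with $Z\omega Z$. Since $\mathrm{Tr}\,\pi_-=d^2/4$, Eq. (13) gives

$$D=\frac1{d^2}\,\mathrm{Tr}\sqrt{1-T_s^\dagger T_s}=\tfrac14\sqrt{1-s^2}.$$

Take $\Lambda^1$ as the model and choose $1-s^2=64\epsilon^2$. Then $\Lambda^s$ has $P=\frac12+\epsilon$ and must be rejected.

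Send an arbitrary pure state $|0\rangle|u\rangle+|1\rangle|v\rangle$, with $\|u\|^2+\|v\|^2=1$, and call the output $\tau_s$. Consider a rank-one measurement with vectors $|0\rangle|\chi_0^k\rangle+|1\rangle|\chi_1^k\rangle$. Define the product vectors $x_k=\bar u\otimes\chi_0^k$ and $y_k=\chi_1^k\otimes\bar v$, where the bar denotes complex conjugation. The outcome probabilities are

$$q_k^s=\frac1d\Big(\|x_k\|^2+\|y_k\|^2+2\,\mathrm{Re}\langle x_k|T_s|y_k\rangle\Big).$$

In particular,

$$q_k^1=\frac1d\|x_k+T_1y_k\|^2,\qquad|q_k^s-q_k^1|\le\frac{2(1-s)}d\,|\langle x_k|\pi_-|y_k\rangle| . \tag{18}$$

Let $B_u$ be the identity on $\mathbb C^2$ tensored with the support projector of the marginal of $\bar u$ on $\mathbb C^m$. Define $B_v$ from $\bar v$ in the same way. Each has rank at most $4$. The projectors $B_u\otimes1$ and $1\otimes B_v$ commute with $\pi_\pm$, and they fix $x_k$ and $y_k$ respectively. With $B=B_u\otimes B_v$ we therefore have

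$$\langle x_k|\pi_-|y_k\rangle=\langle Bx_k|\pi_-|By_k\rangle,\qquad\|Bx_k+T_1By_k\|^2\le d\,q_k^1 .$$

Apply Eq. (17) to the product vectors $Bx_k$ and $By_k$, and use Eq. (18). If $q_k^1=0$, this shows that $q_k^s=0$. Otherwise,

$$\Big(\sqrt{q_k^s}-\sqrt{q_k^1}\Big)^2\le\frac{(q_k^s-q_k^1)^2}{q_k^1}\le\frac{4(1-s)^2}d\,\|Bx_k\|\,\|By_k\| .$$

Completeness of the measurement and Cauchy–Schwarz give

$$\sum_k\|Bx_k\|\,\|By_k\|\le\|u\|\,\|v\|\sqrt{\mathrm{Tr}B_u\,\mathrm{Tr}B_v}\le2.$$

Summing over $k$, choosing the measurement that attains the fidelity, and using $1-s\le64\epsilon^2$, we obtain

$$F(\tau_s,\tau_1)\ge1-\frac{4(1-s)^2}d\ge1-\gamma,\qquad\gamma=\frac{2^{14}\epsilon^4}d\le\frac18 . \tag{19}$$

Joint concavity extends this bound to mixed inputs.

Finally, consider any unassisted test. Just before a use of the channel, its memory has the form $\sum_z|z\rangle\langle z|\otimes\mu_z^s$, where the classical label $z$ selects the input. Using the channel appends $\tau_s(z)$ to block $z$. Fidelity is additive over blocks and multiplicative within each one, so the fidelity between the two hypotheses is multiplied by at least $1-\gamma$. All other operations can only increase it.

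After $n$ particles the fidelity is thus at least $(1-\gamma)^n$. A decision with both error probabilities at most $\delta$ requires it to be at most $2\sqrt\delta$. Using $-\ln(1-\gamma)\le2\gamma$ gives Eq. (12). Taking $d=2\lfloor r/2\rfloor$ completes the proof of Eq. (10).

## References

1. W. K. Wootters and W. H. Zurek, Phys. Rev. D **19**, 473 (1979).
2. G. Jaeger, A. Shimony and L. Vaidman, Phys. Rev. A **51**, 54 (1995).
3. B.-G. Englert, Phys. Rev. Lett. **77**, 2154 (1996).
4. K. Banaszek, P. Horodecki, M. Karpiński and C. Radzewicz, Nat. Commun. **4**, 2594 (2013); arXiv:1311.0017.
5. P. J. Coles, J. Kaniewski and S. Wehner, Nat. Commun. **5**, 5814 (2014); arXiv:1403.4687.
6. J. Prabhu Tej, A. R. Usha Devi, H. S. Karthik, Sudha and A. K. Rajagopal, arXiv:1404.6065.
7. P. J. Coles, Phys. Rev. A **93**, 062111 (2016); arXiv:1512.09081.
8. E. Bagan, J. Calsamiglia, J. A. Bergou and M. Hillery, Phys. Rev. Lett. **120**, 050402 (2018); arXiv:1708.03968.
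9. N. Abe and K. Edamatsu, arXiv:2605.25738.
10. J. M. Renes, IEEE Trans. Inf. Theory **64**, 577 (2018); arXiv:1701.05583.
11. P. J. Coles, Phys. Rev. A **85**, 042103 (2012).
12. P. M. Alberti, Lett. Math. Phys. **7**, 25 (1983).
13. E. Passaro, D. Cavalcanti, P. Skrzypczyk and A. Acín, New J. Phys. **17**, 113010 (2015); arXiv:1504.08302.
14. H.-Y. Huang, R. Kueng and J. Preskill, Nat. Phys. **16**, 1050 (2020).
15. J. Kunjummen, M. C. Tran, D. Carney and J. M. Taylor, arXiv:2110.03629.
16. O. Fawzi, N. Flammarion, A. Garivier and A. Oufkir, arXiv:2303.01188.
17. K. Chen, Q. Wang and Z. Zhang, arXiv:2604.26900.
18. K. Horodecki, M. Horodecki, P. Horodecki and J. Oppenheim, Phys. Rev. Lett. **94**, 160502 (2005).
19. A. Uhlmann, Rep. Math. Phys. **9**, 273 (1976).
20. C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. **3**, 345 (1995).
21. L. P. Hughston, R. Jozsa and W. K. Wootters, Phys. Lett. A **183**, 14 (1993).
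22. J. Chen, R. Duan, Z. Ji, M. Ying and J. Yu, J. Math. Phys. **49**, 012103 (2008).
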